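\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}

\title{Velocity Statistics in Holographic Fluids: Sharp Entropy Bounds on Departures from $1/v$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We determine how far the velocity statistics of a heavy probe can depart from $1/v$ in a holographic fluid at finite temperature. The fluid is homogeneous and stationary and its dual obeys the null energy condition; it may be anisotropic, carry a flow, and give the string a running tension. We show that in every direction, and between any two speeds, the departure is controlled by the ratio of the entropy density $s$ to the entropy density $s_0$ of the conformal plasma with the same enthalpy. In particular, a law $1/v^\nu$ extending over a factor $R$ in velocity requires $s/s_0\lesssim R^{-k(\nu)}$, where $k(\nu)=\sqrt{3\nu^2+1}-(3\nu+1)/2$ for constant tension. We construct black branes that attain this exponent for every $\nu>0$. It vanishes only at $\nu=1$, and equals $2\sqrt7-5$ for the $1/v^3$ law of quantum turbulence. We apply the bounds to the magnetized quark-gluon plasma and to a type IIB superfluid flow.}

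\begin{document}
\maketitle

\section{Introduction}

Among the most useful features of the AdS/CFT correspondence is that it describes strongly coupled fluids far outside linear response. A heavy particle crossing such a fluid is dual to a trailing string, and the drag force $F$ can be computed at any speed \cite{Herzog,Gubser}. The drag also fixes the time that a decelerating particle spends at each momentum. This led Are\'an, Pando Zayas, Pati\~no and Villasante \cite{APPV} to associate to a holographic fluid the velocity statistics $P\propto 1/F$, and to compare it with the $1/v^3$ tails measured for tracers in turbulent superfluid helium \cite{Paoletti}.

The main conclusion of \cite{APPV} is that a finite temperature horizon generically gives $P\sim1/v$. It follows from an expansion around the horizon, and was tested numerically in a magnetized plasma and in a superfluid flow. That work also noted that a Lifshitz geometry with $z=2$ gives $1/v^3$; for related scaling laws see \cite{Fadafan,Alishahiha}. An expansion around the horizon, however, says nothing about the range of speeds in which it can be trusted. One is left with two questions. How large can the departure from $1/v$ be at finite speed? Which fluids can sustain a different power law?

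Some general constraints are known when the fluid is isotropic. The inequality between Langevin coefficients found in \cite{GKMN} amounts, by a relation given in \cite{GY}, to the growth of $F/v$ with $v$; it can fail in anisotropic plasmas \cite{GS}. The work closest to ours is that of Ageev \cite{Ageev}. For isotropic branes and a string of constant tension, he showed that the null energy condition constrains the nonlinear drag coefficients and implies, in five dimensions, that $F/v$ is at least $(1-v^2)^{-1/2}$ times its value at rest. Neither example of \cite{APPV} belongs to this class. Both are anisotropic, and the superfluid also has an off-diagonal metric and a running string tension.

In this paper we answer the two questions without assuming isotropy, staticity or constant tension. We prove a two-sided bound, Eq.~\eqref{main}, on the change of $vP(v)$ between any two speeds, for a force in any direction. The only property of the state that enters is $s/s_0$. We deduce that a law $1/v^\nu$ over a factor $R$ in velocity requires $s/s_0$ to fall at least as fast as $R^{-k(\nu)}$, and we show that our exponent $k(\nu)$ cannot be improved. The answer is quite different from the isotropic one. A decade of non-relativistic $1/v^3$ statistics requires $s/s_0\lesssim10^{-3}$ in an isotropic fluid with constant tension, but we exhibit an anisotropic geometry that achieves it with $s/s_0\approx0.47$.

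That the null energy condition produces monotonic functions in diagonal Lorentz-violating metrics is well known \cite{LiuZhao,ChuG}, and so is its connection with the planar Penrose inequality \cite{XiaoYang}. We extend these tools to general stationary metrics. The key new step is a differential inequality that ties the drag in a single direction to the growth of the transverse area.

Section \ref{sec:general} describes the backgrounds and the dragged string, and section \ref{sec:bounds} derives the bounds. In section \ref{sec:eng} we engineer the geometries that attain them. Section \ref{sec:examples} returns to the magnetized plasma and the superfluid flow, and section \ref{sec:concl} contains our conclusions. The curvature computations are collected in appendix \ref{app}.

\section{External particle in a general holographic fluid: Light cones and drag}
\label{sec:general}

We consider the general stationary, translation invariant metric in five dimensions, written in Einstein frame as
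\be
\label{metric}
ds^2=d\rho^2+g_{\mu\nu}\,dx^\mu dx^\nu=d\rho^2-N^2dt^2+h_{ij}\,(dx^i-w^idt)(dx^j-w^jdt)\,.
\ee
Here $N>0$, the positive matrix $h_{ij}$ and $w^i$ are smooth functions of $\rho>0$, and we write $\A=\sqrt{\det h}$. The probe is a Nambu-Goto string whose tension $Q>0$ may depend on a scalar field $\psi(\rho)$. The AdS radius and $2\pi\alpha'$ are set to one. We make three assumptions.
\begin{enumerate}
\item There is a regular horizon at $\rho=0$ with temperature $T>0$, and we work in its rest frame. Thus $N=2\pi T\rho+O(\rho^3)$, $h=h_H+O(\rho^2)$ and $w=O(\rho^2)$, and these expansions can be differentiated. The entropy density is $s=\A_H/4G$.
\item The metric is asymptotically AdS: $e^{-2\rho}g_{\mu\nu}\to\eta_{\mu\nu}$ as $\rho\to\infty$.
\item For some constant $q$ and every null vector $\ell$,
\be
\label{nec}
R_{MN}\ell^M\ell^N\ge\frac12(\ell\cdot\partial\psi)^2\,,\qquad \left|\frac{d\ln Q}{d\psi}\right|\le q\,.
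\ee
\end{enumerate}
The first inequality holds when the Lagrangian contains $R-\frac12(\partial\psi)^2$ and the remaining matter obeys the null energy condition. For constant tension one drops $\psi$ and sets $q=0$, so that \eqref{nec} is just the null energy condition. The coupling will enter only through
\be
\sigma=\frac43+q^2\,.
\ee

\subsection{The local light cones}

Let dots denote derivatives with respect to the coordinate $\tau$ defined by $d\rho=N\A\,d\tau$. The horizon is at $\tau=-\infty$. The velocities that are causal at radius $\rho$ fill the ellipsoid
\be
E_\rho=\{v:\ h_{ij}(v^i-w^i)(v^j-w^j)\le N^2\}\,.
\ee
Fix a unit covector $n$. The largest values of $\pm n\cdot v$ on $E_\rho$ are
\be
\label{udef}
v_\pm=u\pm n\cdot w\,,\qquad u=N\sqrt{h^{ij}n_in_j}\,.
\ee
In appendix \ref{app} we show that \eqref{nec} implies
\begin{align}
u\,\ddot v_\pm&\ge\dot v_\pm^{\,2}\,,\label{cone}\\
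\dot\Theta&\le\Theta\Big(2\frac{\dot N}{N}+\Theta\Big)-\tr\kappa^2-\frac12\dot\psi^2\,,\label{ray}
\end{align}
where $\kappa=\frac12h^{-1}\dot h$ and $\Theta=\tr\kappa=\dot\A/\A$. We need three consequences of these inequalities.

First, $\dot v_\pm>0$ near the horizon, and hence everywhere by \eqref{cone}. Since $n$ is arbitrary, the ellipsoids are strictly nested. They grow from the origin to the unit ball, so each velocity with $0<|v|<1$ lies on the boundary of exactly one of them. We call its radius $\rho_*$.

Second, averaging \eqref{cone} over the two signs gives $u\ddot u\ge\frac12(\dot v_+^2+\dot v_-^2)\ge\dot u^2$. Therefore
\be
\label{Delta}
\Delta\equiv\frac{\dot u}{u}\quad\text{is nondecreasing,}\qquad \Delta\ge\Delta_H=2\pi T\A_H=8\pi G\,Ts>0\,.
\ee

Third, \eqref{ray} shows that $\Theta/(N^2\A)$ is nonincreasing. If $\Theta\le0$ at some radius, it would remain so further out, contradicting $\A\to\infty$. Hence $\Theta>0$ everywhere.

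\subsection{The dragged string}

A steady string is a solution $X^\mu=\hat v^\mu t+\xi^\mu(\rho)$, with $\hat v=(1,v^i)$, whose worldsheet is timelike and extends from the boundary to the horizon. Its Lagrangian is $-Q\sqrt{\mathcal D}$, where
\be
\mathcal D=(\hat v\cdot\partial_\rho\xi)^2-H\,\big(1+\partial_\rho\xi\cdot\partial_\rho\xi\big)>0\,,\qquad H=\hat v\cdot\hat v\,,
\ee
and all products are taken with $g$. The equations of motion state that the flux
\be
\Pi_\mu=\frac{Q}{\sqrt{\mathcal D}}\Big[(\hat v\cdot\partial_\rho\xi)\,\hat v_\mu-H\,\partial_\rho\xi_\mu\Big]
\ee
is constant. A short computation gives
\be
\label{J}
\Pi_\mu\hat v^\mu=0\,,\qquad g^{\mu\nu}\Pi_\mu\Pi_\nu+Q^2H=-\frac{Q^2H^2}{\mathcal D}\,.
\ee
At the worldsheet horizon $\rho_*$ we have $H=0$, so $\Pi_\mu=\pm Q\hat v_\mu$. Taking energy to flow down the string, the external force that sustains the motion is
\be
F_i=Q\,h_{ij}(v^j-w^j)\big|_{\rho_*}\,.
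\ee
This extends the familiar result of \cite{Herzog,Gubser}, and its anisotropic version \cite{CFMT}, to the metric \eqref{metric}. If the force is $\pm F n$ with $F>0$, then $\pm n\cdot v=v_\pm(\rho_*)$ and
\be
\label{Fdef}
F=\F(\rho_*)\,,\qquad \F\equiv\frac{QN^2}{u}\,.
\ee

Let us check that the force determines $\rho_*$. Consider a steady string with force $Fn$, so that $\Pi_\mu=F(-n\cdot v,\,n_i)$. For $\rho>\rho_*$ the velocity is in the interior of $E_\rho$. Thus $H<0$, and $e=n\cdot(v-w)$ obeys $|e|<u$. Directly, and by the Cauchy-Schwarz inequality, respectively,
\be
g^{\mu\nu}\Pi_\mu\Pi_\nu=\frac{F^2}{N^2}(u^2-e^2)\,,\qquad H\ge-\frac{N^2}{u^2}(u^2-e^2)\,.
\ee
Inserting these in \eqref{J} we find $F<\F(\rho)$ for all $\rho>\rho_*$. The same holds with $n\to-n$. Consequently, of two steady strings pulled along $\pm n$, the one with the larger $\rho_*$ has a strictly larger force. In particular, opposite forces have the same worldsheet horizon.

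\subsection{Velocity statistics}

The function $u$ now has a direct meaning. Apply the forces $Fn$ and $-Fn$ in turn, and record the components $v_+$ and $v_-$ of the drift velocity along the force. Their mean is $u(\rho_*)$, and it increases with $F$. When $w=0$ the two components coincide, and along a principal axis of a diagonal metric $u$ is simply the speed. We come back to the separate speeds $v_\pm$ in section \ref{sec:SF}.

Following \cite{APPV} we define the velocity statistics by
\be
P(u)\propto\frac1{F(u)}\,.
\ee
As $\rho_*\to0$ the ratio $F/u=Q/(h^{ij}n_in_j)$ has a finite limit whenever $Q$ is regular at the horizon, which is the $1/v$ law of \cite{APPV}. Our bounds apply to any forces for which the steady strings exist. We verify existence explicitly for the geometries of section \ref{sec:eng}.

\section{Entropy and velocity statistics: The price of leaving $1/v$}
\label{sec:bounds}

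We now compare the statistics at two speeds $u_1<u_2$, measured along the same $n$. Define
\be
R=\frac{u_2}{u_1}\,,\qquad X=\ln R\,,\qquad Y=\frac12\ln\frac{u_1P(u_1)}{u_2P(u_2)}\,.
\ee
An exact $1/v$ law has $Y=0$. We first bound $Y$ by the growth of $\A$, and then bound that growth by thermodynamics.

\subsection{A differential inequality}

By \eqref{Delta} we may use $\chi=\ln u$ as radial coordinate, and we denote $d/d\chi$ by a prime. Set
\be
\vartheta=(\ln\A)'=\frac{\Theta}{\Delta}>0\,,\qquad e^{-2b}=h^{ij}n_in_j\,,\qquad m=\frac12\Big(\ln\frac{\F}{u}\Big)'=b'+\frac12(\ln Q)'\,.
\ee
The local exponent of the statistics is $-d\ln P/d\ln u=1+2m$.

The matrix $\kappa$ is self-adjoint with respect to $h$, and $\dot b$ is its diagonal entry along the direction $h^{ij}n_j$. The other two diagonal entries in an orthonormal frame add up to $\Theta-\dot b$, so
\be
\tr\kappa^2\ge\dot b^2+\frac12(\Theta-\dot b)^2\,.
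\ee
Since $\dot\Delta\ge0$ and $\Theta>0$, we have $\vartheta'\le\dot\Theta/\Delta^2$. Using $N=ue^b$, Eq.~\eqref{ray} becomes
\begin{align}
\vartheta'&\le\vartheta\,(2+2b'+\vartheta)-b'^2-\frac12(\vartheta-b')^2-\frac12\psi'^2\nonumber\\
&=2\vartheta(1+\vartheta)-\frac32(b'-\vartheta)^2-\frac12\psi'^2\,.
\end{align}
By \eqref{nec} we have $|m-\vartheta|\le|b'-\vartheta|+\frac q2|\psi'|$, and the Cauchy-Schwarz inequality gives
\be
(m-\vartheta)^2\le\frac\sigma2\Big[\frac32(b'-\vartheta)^2+\frac12\psi'^2\Big]\,.
\ee
We arrive at
\be
\label{riccati}
\vartheta'\le2\vartheta(1+\vartheta)-\frac2\sigma\,(m-\vartheta)^2\,.
\ee
The flow, the other two directions and the scalar have all been eliminated. What remains relates the area to the measured exponent.

\subsection{Area and thermodynamics}

Let $c=N/\A^{1/3}$ be the geometric mean of the semi-axes of $E_\rho$. In terms of the matrix $\mathsf M=N^2h^{-1}$ we have $c^6=\det\mathsf M$, while \eqref{Delta} says that $\ln(n^T\mathsf Mn)$ is convex in $\tau$ for every constant $n$. At a given $\tau$ choose a constant basis in which $\mathsf M$ is the identity and $\dot{\mathsf M}$ is diagonal. At that point
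\be
\partial_\tau^2\ln\det\mathsf M=\tr\ddot{\mathsf M}-\tr\dot{\mathsf M}^2=\sum_a\partial_\tau^2\ln\mathsf M_{aa}\ge0\,.
\ee
Thus $\dot c/c$ is nondecreasing. It tends to $\Delta_H$ at the horizon and is therefore positive.

We repeat the argument of the previous subsection for $\bar\vartheta=d\ln\A/d\ln c$, now using $N=c\A^{1/3}$ and $\tr\kappa^2\ge\Theta^2/3$. The result is $d\bar\vartheta/d\ln c\le2\bar\vartheta+\frac43\bar\vartheta^2$. For $\varphi=\A^{-4/3}$ this means
\be
4c^4\frac{d^2\varphi}{d(c^2)^2}=\frac43\varphi\Big(2\bar\vartheta+\frac43\bar\vartheta^2-\frac{d\bar\vartheta}{d\ln c}\Big)\ge0\,.
\ee
So $\varphi$ is a convex function of $c^2$ that vanishes at $c=1$, and $\varphi/(1-c^2)$ is nonincreasing. We conclude that
\be
\label{area}
4G\,s\le\A\,(1-c^2)^{3/4}\le4G\,s_0\,,\qquad 4G\,s_0\equiv\lim_{\rho\to\infty}\A\,(1-c^2)^{3/4}\,.
\ee
For isotropic branes the first inequality is the bound of \cite{Ageev}, and $s\le s_0$ is the planar Penrose inequality \cite{XiaoYang}.

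To identify $s_0$, suppose that the metric has the standard expansion \cite{dHSS}
\be
\label{FG}
g_{\mu\nu}=e^{2\rho}\Big[\Phi(\rho)\,\eta_{\mu\nu}+4\pi G\,e^{-4\rho}\,T_{\mu\nu}+o(e^{-4\rho})\Big]\,,\qquad\Phi\to1\,.
\ee
With $\varepsilon=T_{00}$ and $\bar p=T_{ii}/3$ one finds $1-c^2\simeq4\pi G(\varepsilon+\bar p)e^{-4\rho}$, so that
\be
s_0=\frac{[4\pi G\,(\varepsilon+\bar p)]^{3/4}}{4G}\,.
\ee
This is the entropy density of the AdS-Schwarzschild brane with enthalpy density $\varepsilon+\bar p$.

Finally, the shortest semi-axis of $E_\rho$ is at most $u$ and the other two are less than one. Hence $c^3\le u$. Denoting by $\A_a$ the area at speed $u_a$, we obtain from \eqref{area}
\be
\label{Z}
\ln\frac{\A_2}{\A_H}\le Z\,,\qquad Z\equiv\ln\frac{s_0}{s}-\frac34\ln\big(1-u_2^{2/3}\big)\,.
\ee

\subsection{A uniform $1/v$ law}

Divide \eqref{riccati} by $1+\vartheta$ and integrate from the horizon, where $\vartheta=0$, up to $\chi_2=\ln u_2$. Discarding the last term below $\chi_1=\ln u_1$, we get
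\be
0\le\ln(1+\vartheta_2)\le2\ln\frac{\A_2}{\A_H}-\frac2\sigma\int_{\chi_1}^{\chi_2}\frac{(m-\vartheta)^2}{1+\vartheta}\,d\chi\,.
\ee
The integral is therefore at most $\sigma Z$. Over the same interval $m$ integrates to $Y$, while $\vartheta$ integrates to $z=\ln(\A_2/\A_1)$, with $0\le z\le Z$. The Cauchy-Schwarz inequality gives $(Y-z)^2\le\sigma Z(X+z)$, and we reach our first main result: \emph{under assumptions 1--3, for every direction and every pair of speeds,}
\be
\label{main}
-\sqrt{\sigma Z(Z+X)}\ \le\ Y\ \le\ Z+\sqrt{\sigma Z(Z+X)}\,.
\ee
The derivation shows that $Z$ may be replaced by the smaller number $\ln(\A_2/\A_H)$, and in that form \eqref{main} is useful even if $s_0$ is infinite.

Consider all fluids with $s/s_0$ bounded below, at speeds bounded away from that of light. Then $Z$ is bounded, and over a wide range of speeds $uP(u)$ can change at most by a factor $\exp[2\sqrt{\sigma Z\ln R}+O(1)]$. This is smaller than any power of $R$. In this sense the $1/v$ law holds uniformly, with no reference to the temperature or to the details of the bulk.

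\subsection{Other power laws}

Suppose now that $P(u_2)/P(u_1)=R^{-\nu}$ with $\nu>0$, so that $Y=m_\nu X$ with $m_\nu=(\nu-1)/2$. The equation
\be
\label{keq}
\sigma\,k(1+k)=(m_\nu-k)^2
\ee
has the roots $k(\nu)\ge0$ and $-\tilde k<0$, where
\be
\label{k}
k(\nu)=\frac{(\nu-1)^2}{2\Omega}\,,\qquad\tilde k=\frac{\Omega}{2(\sigma-1)}\,,\qquad\Omega=\sqrt{\sigma(\sigma-1+\nu^2)}+\sigma-1+\nu\,.
\ee

For $\nu>1$ we have $0<k<m_\nu$, and thus $m_\nu=k+\sqrt{\sigma k(1+k)}$. The upper bound in \eqref{main} says that $m_\nu$ is at most the same increasing function evaluated at $Z/X$. Hence $Z\ge kX$. Only the values of $P$ at the two endpoints were used.

For $0<\nu<1$ we assume that $P\propto u^{-\nu}$ on the whole interval. There \eqref{riccati} reads
\be
\vartheta'\le\frac{2(\sigma-1)}{\sigma}\,(\vartheta-k)(\vartheta+\tilde k)\,.
\ee
Since $\vartheta>0$, the Lipschitz function $\delta=\max(k-\vartheta,0)$ obeys $\delta\le k$ and, almost everywhere, $\delta'\ge\Omega\delta/\sigma$. Its integral over the interval is then at most $\sigma k/\Omega\le\sigma/(2\Omega^2)$. Because $\sigma\ge4/3$,
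\be
\label{Omega}
\frac{\Omega^2}{\sigma}>(\sigma-1)\big(1+\sqrt{1-1/\sigma}\big)^2\ge\frac34\,.
\ee
It follows that $Z\ge z\ge kX-\frac23$.

Using \eqref{Z} and $e^{2/3}<2$, we obtain our second main result: \emph{a statistics $P\propto u^{-\nu}$ on $u_1\le u\le u_2$, in any one direction, requires}
\be
\label{price}
\frac{s}{s_0}\le\frac{C_\nu}{(1-u_2^{2/3})^{3/4}}\Big(\frac{u_1}{u_2}\Big)^{k(\nu)}\,,
\ee
\emph{with $C_\nu=1$ for $\nu\ge1$ and $C_\nu=2$ for $0<\nu<1$.} The exponent vanishes only at $\nu=1$. For constant tension it simplifies to
\be
k(\nu)=\sqrt{3\nu^2+1}-\frac{3\nu+1}{2}\,,\qquad k(3)=2\sqrt7-5\approx0.29\,.
\ee
For the dilaton of the holographic QCD models in \cite{GKMN} one has $q^2=2/3$ and $k(3)=\sqrt5-2$.

It is instructive to compare with an isotropic fluid with $Q=1$. There $c=u$ and $\A=(F/u)^{3/2}$, so \eqref{area} gives $s/s_0\le(1-u_2^2)^{-3/4}R^{-3(\nu-1)/2}$. A $z=2$ Lifshitz region thus carries the exponent $3$, about ten times $k(3)$. We show next that the smaller exponent is the true one in general.

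\section{Engineering the optimal geometries}
\label{sec:eng}

Fix $q$, $R>1$ and $\nu>0$ with $\nu\ne1$, and take $Q=e^{q\psi}$. We look for a metric
\be
ds^2=d\rho^2-N^2dt^2+e^{2b_1}dx_1^2+e^{2b_\perp}(dx_2^2+dx_3^2)
\ee
and pull the particle along $x_1$. Up to three integration constants, the metric is specified by the functions $\Theta(\tau)$, $\Delta_1(\tau)$ and $\Delta_\perp(\tau)$ through
\be
\frac{\dot N}{N}=\frac{\Theta+\Delta_1+2\Delta_\perp}{3}\,,\qquad\dot b_a=\frac{\dot N}{N}-\Delta_a\,,\qquad a=1,\perp\,.
\ee
The tensor $R_{MN}-\frac12\partial_M\psi\partial_N\psi$ is diagonal, so it suffices to impose \eqref{nec} on the null vectors along the coordinate axes. By appendix \ref{app}, the resulting conditions are $\dot\Delta_1\ge0$, $\dot\Delta_\perp\ge0$ and \eqref{ray}. We impose the last one as an equality,
\be
\label{ode}
\dot\Theta=\frac43\Theta^2+\frac23(\Delta_1+2\Delta_\perp)\,\Theta-\frac23(\Delta_\perp-\Delta_1)^2-\frac12\dot\psi^2\,.
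\ee

\subsection{The scaling region}

Let $\mu=(m_\nu-k)/\sigma$. On $0\le\tau\le X$ we choose the constants
\be
\label{window}
\Theta=k\,,\qquad\Delta_1=1\,,\qquad\Delta_\perp=\Delta_K\equiv1+k+2\mu\,,\qquad\dot\psi=2q\mu\,.
\ee
The right-hand side of \eqref{ode} is then $2k(1+k)-2\sigma\mu^2$, which vanishes by \eqref{keq}.

We will need $\Delta_K>0$. This is clear for $\nu>1$, where $\mu>0$. For $\nu<1$ we have $\mu=-\sqrt{k(1+k)/\sigma}$, and the condition is $\sigma(1+k)>4k$. It holds because $\sigma\ge4/3$ and because \eqref{k} and \eqref{Omega} give $k<1/2$.

In general $u=Ne^{-b_1}$ and $\F=QNe^{b_1}$, so
\be
\label{Fdot}
\frac{\dot u}{u}=\Delta_1\,,\qquad\frac{\dot\F}{\F}=\frac{2\Theta+4\Delta_\perp-\Delta_1}{3}+q\dot\psi\,.
\ee
For \eqref{window} these equal $1$ and $1+2k+2\sigma\mu=\nu$. Thus $\F\propto u^\nu$ exactly, over a factor $R$ in $u$, while $\A$ grows by $R^k$. For $\nu=3$ and $q=0$ this region is, up to constant rescalings, the Ricci-flat Kasner metric
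\be
ds^2=d\rho^2-u^4dt^2+u^2dx_1^2+u^{2\sqrt7-6}\,(dx_2^2+dx_3^2)\,,\qquad d\rho\propto d\big(u^{2\sqrt7-3}\big)\,.
\ee

\subsection{Attaching a horizon and a boundary}

Set $\Delta_-=\min(1,\Delta_K)$ and $\Delta_+=\max(1,\Delta_K)$, and pick a small $\tau_0>0$. We take the triple $(\Delta_1,\Delta_\perp,\dot\psi)$ equal to $(\Delta_-,\Delta_-,0)$ for $\tau\le-\tau_0$, and to $(\Delta_+,\Delta_+,0)$ for $\tau\ge X+\tau_0$. In the two layers of width $\tau_0$ it moves smoothly and monotonically along the straight segments that join these values to \eqref{window}. We continue $\Theta$ by solving \eqref{ode}. Both $\Delta_1$ and $\Delta_\perp$ are nondecreasing, so assumption 3 holds everywhere.

Across each layer $\Theta$, $\ln\A$ and $\ln u$ change by $O(\tau_0)$, uniformly in $R$. In particular $\Theta$ stays positive for small $\tau_0$. Beyond the layers the solution of \eqref{ode} is
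\be
\Theta=\frac32\Delta_\pm\frac{f}{1-f}\,,\qquad\A\propto(1-f)^{-3/4}\,,\qquad f\propto e^{2\Delta_\pm\tau}\,.
\ee
These are the functions of the AdS-Schwarzschild brane
\be
ds^2=r^2(-f\,dt^2+d\vec x^{\,2})+\frac{dr^2}{r^2f}\,,\qquad f=1-\frac{\Delta_\pm}{2r^4}\,,
\ee
for which $d\tau=dr/(r^5f)$. We fix the three integration constants so that the outer region, which ends at $f=1$, is exactly this metric. This gives assumption 2. The inner region has the same form up to constant rescalings of the coordinates and of the AdS radius. It ends on a regular horizon at $f=0$, which gives assumption 1.

It remains to check that the strings exist. The rate $\dot\F/\F$ in \eqref{Fdot} equals $\nu$ in the scaling region and $\frac23\Theta+\Delta_\pm$ beyond the layers. In each layer it is within $O(\tau_0)$ of a convex combination of $\nu$ and $\frac23k+\Delta_\pm$. Hence $\dot\F>0$ everywhere. The string profile and its determinant are given by
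\be
(\partial_\rho\xi^1)^2=\frac{F^2}{N^2}\,\frac{u^2-v^2}{\F^2-F^2}\,,\qquad\mathcal D=e^{2b_1}\F^2\,\frac{u^2-v^2}{\F^2-F^2}\,.
\ee
Both are smooth and positive for $F=\F(\rho_*)$, so there is a steady string at every speed $0<|v|<1$.

At the two junctions $\Theta=k+O(\tau_0)$, that is, $1/(1-f)=1+2k/(3\Delta_\pm)+O(\tau_0)$. The combination $\A(1-f)^{3/4}$ equals $4Gs$ in the inner region and $4Gs_0$ in the outer one. As $\tau_0\to0$ we therefore obtain
\be
\label{example}
\frac{s}{s_0}\to\left(\frac{1+2k/(3\Delta_+)}{1+2k/(3\Delta_-)}\right)^{3/4}R^{-k}\,,\qquad u_2^2\to\frac{2k}{2k+3\Delta_+}\,.
\ee
Neither the prefactor nor $u_2$ depends on $R$. We conclude that \emph{every power law with $\nu>0$ occurs at finite temperature over an arbitrarily wide range, and the exponent in \eqref{price} is optimal for every $\nu>0$ and every $q$.} For $\nu=3$ and $q=0$ the example has $u_2\approx0.28$ and $s/s_0\approx0.93\,R^{-k}$, while \eqref{price} allows $1.51\,R^{-k}$.

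The same geometries show that both sides of \eqref{main} are asymptotically sharp. Fix $Z_0>0$, let $X\to\infty$, and choose $\nu$ on either side of $1$ so that $k=Z_0/X$, with $\tau_0$ tending to zero fast enough. By \eqref{example}, $u_2\to0$ and $Z\to Z_0$. On the other hand, \eqref{keq} gives $Y=Z_0\pm\sqrt{\sigma Z_0(Z_0+X)}$, and so $Y/\sqrt{\sigma ZX}\to\pm1$.

\section{Two top-down fluids}
\label{sec:examples}

\subsection{The magnetized quark-gluon plasma}

The magnetic brane of \cite{DK} has the metric
\be
ds^2=-U\,dt^2+V\,(dx_1^2+dx_2^2)+W\,dx_3^2+\frac{dr^2}{U}\,.
\ee
Its drag was computed numerically in \cite{APPV,Finazzo}, and analytically at strong field in \cite{LMY,Mamo}. The Maxwell field obeys the null energy condition and the probe has $Q=1$, so our assumptions hold with $\sigma=4/3$.

The external field adds logarithms to \eqref{FG}, and we therefore use \eqref{main} with $Z=\ln(\A_2/\A_H)$. This number can be read off from the drag itself. Along either axis the dissipated power is $Fv=U(r_*)$, so equal powers probe the same radius. At equal power,
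\be
\A=V\sqrt W=\frac{F_\perp}{v_\perp}\sqrt{\frac{F_\parallel}{v_\parallel}}\,.
\ee
Eq.~\eqref{main} is then an inequality among the drag curves, valid at every field strength and every speed.

At strong field the interior becomes the product of a BTZ black hole and a plane, with $V$ constant, $W=3r^2$ and $U=3(r^2-r_h^2)$. For parallel motion one finds $m=\vartheta=u^2/(1-u^2)$, which turns \eqref{riccati} into an equality. The same is true at zero field, where $\vartheta=3m=\frac32u^2/(1-u^2)$. Thus both limits of this family saturate our differential inequality.

\subsection{The superfluid flow}
\label{sec:SF}

The flows of \cite{ABKP} solve the type IIB truncation of \cite{GHPT}. Besides the kinetic term $-\frac12(\partial\psi)^2$, the matter Lagrangian contains a Maxwell term and a term $-\frac12\sinh^2\psi\,(\partial\theta-2A)^2$, both of which contribute non-negatively to $R_{MN}\ell^M\ell^N$. The potential and the Chern-Simons term do not contribute. The string tension is $Q=\cosh(\psi/2)$ \cite{GY}, so \eqref{nec} holds with $q=1/2$. The horizon and boundary expansions of \cite{ABKP} give assumptions 1 and 2, as well as \eqref{FG}.

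Eqs.~\eqref{main} and \eqref{price} therefore hold at every temperature $T>0$ and every superfluid velocity, with
\be
\sigma=\frac{19}{12}\,,\qquad k(3)=\frac{\sqrt{2185}-43}{14}\approx0.27\,.
\ee
For instance, the steep rise of the drag near the critical velocity seen in \cite{APPV} corresponds to large $Y$ at fixed $X$. By \eqref{main} it can sharpen into a true threshold only if $s/s_0\to0$.

Since $w\neq0$, the speeds with and against the flow differ, and we would like to control them separately. Eq.~\eqref{cone} gives $\partial_\tau\ln\dot v_\pm\ge\dot v_\pm/u$. Adding the two inequalities, we see that
\be
\frac{\dot v_+\dot v_-}{u^2}=\Delta^2\left[1-\Big(\frac{d(n\cdot w)}{du}\Big)^2\right]
\ee
is nondecreasing. It is therefore at least its horizon value $\Delta_H^2$.

Now place the boundary at $\tau=0$ and write $p_n=T_{ij}n^in^j$. From \eqref{FG} we have $\tau\simeq-e^{-4\rho}/4$ and $\ln u\simeq-2\pi G(\varepsilon+p_n)e^{-4\rho}$. As $\Delta$ is nondecreasing, $\Delta\le8\pi G(\varepsilon+p_n)$ everywhere. This bounds $|d(n\cdot w)/du|$, and integrating from the horizon we find
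\be
\frac{|v_+-v_-|}{v_++v_-}\le\beta\,,\qquad\beta\equiv\sqrt{1-\Big(\frac{Ts}{\varepsilon+p_n}\Big)^2}\,.
\ee
This holds for every force, and in any fluid obeying our assumptions and \eqref{FG}. If one defines the statistics with $v_+$ or $v_-$ in place of $u$, then $X$ and $2Y$ change by at most $\ln[(1+\beta)/(1-\beta)]$. At fixed $\beta$ the one-sided statistics thus obeys \eqref{main} up to these bounded shifts.

\section{Conclusions}
\label{sec:concl}

We have turned the observation of \cite{APPV}, that a finite temperature horizon leads to $1/v$ statistics, into a bound valid at all speeds and in all directions. The bound covers anisotropy, flow and a running string tension, and the quantity that controls it is $s/s_0$. Every other power law $1/v^\nu$ with $\nu>0$ can be realized, but only if $s/s_0$ decreases as a power of the range covered. We determined the optimal power, and found that it is attained by an anisotropic scaling region rather than by an isotropic Lifshitz one.

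Let us be precise about the scope of these statements. Optimality refers to the class of backgrounds that obey \eqref{nec}. We have not embedded the geometries of section \ref{sec:eng} in string theory, and a specific model may obey stronger bounds. For $\nu<1$ the optimal exponent was established for exact power laws, whereas for $\nu>1$ the endpoints suffice. Finally, $P\propto1/F$ is the statistics of a classical decelerating probe in a homogeneous state. It includes neither thermal noise nor the vortices that produce the tails in helium.

Two directions seem worth pursuing. One is to find the smallest entropy cost of a $1/v^3$ law among top-down solutions, for which \eqref{price} provides a benchmark. The other is to ask whether an analog of \eqref{riccati} survives once translations are broken, as they are in a state with vortices.

\appendix

\section{Consequences of the energy condition}
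\label{app}

Here we derive \eqref{cone} and \eqref{ray}. Let $K=\frac12g^{-1}\dot g$, so that $\tr K=\dot N/N+\Theta$. The slices of constant $\rho$ are flat and homogeneous, and the Gauss-Codazzi equations give $R_{\rho\mu}=0$ and
\be
\label{ricci}
(N\A)^2R^\mu{}_\nu=-\dot K^\mu{}_\nu\,,\qquad(N\A)^2R_{\rho\rho}=-\tr\dot K+(\tr K)^2-\tr K^2\,.
\ee
Denote the inverse of $g$ by $\Gamma$. Its components are
\be
\Gamma^{00}=-\frac1{N^2}\,,\qquad\Gamma^{0i}=-\frac{w^i}{N^2}\,,\qquad\Gamma^{ij}=h^{ij}-\frac{w^iw^j}{N^2}\,.
\ee
Since $\dot\Gamma=-2K\Gamma$, the first equation in \eqref{ricci} is equivalent to
\be
\label{Gdd}
\ddot\Gamma^{\mu\nu}=2(N\A)^2R^{\mu\nu}+(\dot\Gamma g\dot\Gamma)^{\mu\nu}\,.
\ee

\subsection{Null vectors tangent to the slices}

The covector $\ell_\mu=(-v_+,n_i)$ is null at every radius, and $\ell^0=u/N^2$. Differentiating $\ell^T\Gamma\ell=0$ once, we find that the vector $y=\dot\Gamma\ell+2\Gamma\dot\ell$ is orthogonal to $\ell$. Hence $g(y,y)\ge0$. Differentiating a second time gives
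\be
\ell^T\ddot\Gamma\ell+4\dot\ell^T\dot\Gamma\ell+2\dot\ell^T\Gamma\dot\ell+2\ddot\ell^T\Gamma\ell=0\,.
\ee
With the help of \eqref{Gdd} this becomes
\be
2(N\A)^2R^{\mu\nu}\ell_\mu\ell_\nu+g(y,y)-2\dot\ell^T\Gamma\dot\ell+2\ddot\ell^T\Gamma\ell=0\,.
\ee
Only the time component of $\ell$ varies, so $\dot\ell^T\Gamma\dot\ell=-\dot v_+^2/N^2$ and $\ddot\ell^T\Gamma\ell=-u\ddot v_+/N^2$. Therefore
\be
u\ddot v_+-\dot v_+^2=N^2\Big[(N\A)^2R^{\mu\nu}\ell_\mu\ell_\nu+\frac12g(y,y)\Big]\ge0\,.
\ee
Replacing $n$ by $-n$ gives the inequality for $v_-$, which completes the proof of \eqref{cone}.

For the diagonal metrics of section \ref{sec:eng}, Eq.~\eqref{ricci} gives directly $(N\A)^2(R^a{}_a-R^t{}_t)=\dot\Delta_a$, with no sum over $a$. The energy condition along the axis $a$ is thus equivalent to $\dot\Delta_a\ge0$.

\subsection{The radial null vector}

Let $e_0=(\partial_t+w^i\partial_i)/N$ and $|\dot w|^2=h_{ij}\dot w^i\dot w^j$. From the $00$ component of \eqref{Gdd}, and from the definition of $K$, respectively,
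\be
(N\A)^2R_{\mu\nu}e_0^\mu e_0^\nu=\partial_\tau^2\ln N-\frac{|\dot w|^2}{2N^2}\,,\qquad\tr K^2=\frac{\dot N^2}{N^2}+\tr\kappa^2-\frac{|\dot w|^2}{2N^2}\,.
\ee
For the null vector $\ell=\partial_\rho+e_0$ the terms involving the flow cancel, and \eqref{ricci} yields
\be
(N\A)^2R_{MN}\ell^M\ell^N=-\dot\Theta+\Theta\Big(2\frac{\dot N}{N}+\Theta\Big)-\tr\kappa^2\,.
\ee
This is the Raychaudhuri equation for the light rays orthogonal to the spatial planes. Since $\ell\cdot\partial\psi=\dot\psi/(N\A)$, the condition \eqref{nec} for this vector is equivalent to \eqref{ray}.

\end{document}
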